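\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gm}{\mathfrak m}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Nm}{Nm}

\title[A variant of Fermat's equation over totally real fields]
{On the equation $a^p+2^\alpha b^p+c^p=0$\\ over totally real fields}
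\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Ribet and Darmon--Merel, the only non-zero rational solutions of $a^p+2^\alpha b^p+c^p=0$ with $1\le\alpha<p$ have $\alpha=1$ and $a=c=-b$. We prove the same statement, for all large primes $p$, over every totally real field of odd degree in which the $S$-unit equation for the primes above $2$ has only rational solutions. These fields include a positive proportion of the totally real cubic fields and infinitely many fields of each odd degree $n\ge3$. For real quadratic fields, we settle the large exponents with $\alpha\ne1,4$ over a set of fields of density one, and with $\alpha=1$ (D\'enes's equation) over a set of density $5/6$. The main tool is a bound $O(\log p)$ for the heights of certain points of bounded degree on Cartan modular curves of level $2p$.
\end{abstract}

\maketitle

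\section{Introduction}

Let $K$ be a totally real number field and $p\ge5$ a prime. We consider the equation
\[
a^p+2^\alpha b^p+c^p=0,\qquad a,b,c\in K^*,\quad 1\le\alpha<p, \tag{$\star$}
\]
and call a solution \emph{trivial} if $\alpha=1$ and $a=c=-b$. The case $\alpha=1$ is D\'enes's problem \cite{De} of three $p$th powers in arithmetic progression.

\begin{theorem}[Ribet \cite{Ri}, Darmon--Merel \cite{DM}]
If $K=\Q$, every solution of $(\star)$ is trivial.
\end{theorem}

Ribet treated $\alpha>1$, and $\alpha=1$ with $p\equiv1$ mod $4$; Darmon and Merel did the rest. Level lowering shows that the Frey curve $E$ of a solution is congruent mod $p$ to $y^2=x^3-x$. Its mod $p$ image therefore lies in the normalizer of a Cartan subgroup. A formal immersion into an abelian variety of rank zero over $\Q$ then controls the denominator of $j(E)$.

Over other fields, the $abc$ conjecture predicts the following.

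\begin{conjecture}\label{C1}
There is a constant $B_K$ such that every solution of $(\star)$ with $p>B_K$ is trivial.
\end{conjecture}

Freitas and Siksek \cite{FS} showed how to use level lowering over $K$ together with the $S$-unit equation. We shall use their method under the following condition.
\[
\text{If $t$ and $1-t$ are units of $\OO_K[1/2]$, then $t\in\{-1,2,1/2\}$.} \tag{U}
\]
Condition (U) holds in $\Q(\sqrt d)$ for a set of squarefree $d>1$ of relative density one \cite[Theorem 4]{FS}. Kumar and Sahoo \cite{KS} applied the method to $(\star)$ with $\alpha$ fixed. Under hypotheses on the $S$-unit equation, they exclude primitive solutions in which $abc$ is divisible by the primes above $2$, and they treat $\alpha=2,3$ without this restriction. Such arguments eliminate every relevant newform. They cannot settle $\alpha=1$, where the trivial solution supplies a form that survives. The argument over $\Q$ does not transfer directly either, since a quotient of rank zero over $\Q$ need not have rank zero over $K$.

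We prove three theorems about $(\star)$. In each of them $B_K$ is independent of $\alpha$.

\begin{theorem}\label{Todd}
Let $K$ satisfy \textup{(U)}. If $[K:\Q]$ is odd, Conjecture \ref{C1} holds for $K$. If $[K:\Q]$ is even and some prime above $2$ is unramified, it holds for the solutions with $\alpha\ne4$.
\end{theorem}

\begin{theorem}\label{Tfields}
Condition \textup{(U)}, and hence Conjecture \ref{C1}, holds for every non-Galois totally real cubic field in which $2$ is inert and $3$ splits completely. It also holds for infinitely many totally real fields of each odd degree $n\ge3$.
\end{theorem}

By \cite{DH}, these cubic fields make up $2/91$ of all totally real cubic fields, ordered by discriminant.

\begin{theorem}\label{Tquad}
Let $K=\Q(\sqrt d)$ satisfy \textup{(U)}, with $d>1$ squarefree, and let $p$ be sufficiently large. Then $(\star)$ has no solution with $\alpha\ne1,4$. Its solutions with $\alpha=1$ are all trivial in each of the following cases:
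\begin{enumerate}
\item $d\equiv1$ mod $4$;
\item $d\equiv2,3,6$ mod $8$, and none of $-1,2,-2$ is a norm from $K$.
\end{enumerate}
In particular, the first assertion holds for a set of $d$ of relative density $1$, and the second for a set of relative density $5/6$.
\end{theorem}

In place of the formal immersion we use a height bound. Its proof needs Mordell--Weil information only over $\Q$, whatever the field $K$. We write $h$ for the absolute logarithmic Weil height.

\begin{theorem}\label{Theight}
There are an absolute constant $C$ and, for each $N\ge1$, a constant $p_0(N)$ with the following property. Let $E$ be an elliptic curve without complex multiplication over a number field of degree at most $N$, with all its $2$-torsion rational. Suppose that $E$ has a point $V$ of order $2$ such that, for all $\sigma\in\Gal(\Qbar/\Q)$, every cyclic isogeny $E\to E^\sigma$ over $\Qbar$ has odd degree and takes $V$ to $V^\sigma$. If $p\ge p_0(N)$ and the mod $p$ image of $E$ lies in the normalizer of a Cartan subgroup, then $h(j(E))\le C\log p$.
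\end{theorem}

The Frey curve of a non-trivial solution has $h(j(E))\gg_K p$, so this bound suffices. The auxiliary level at $2$ is the device of \cite{DM}. The idea of combining the winding quotient with Mumford's repulsion principle \cite{Mu} is due to Parent \cite{Pa}, who obtained a bound $O(p^5\log p)$ for quadratic points of $X_0(p)$ not coming from $X_0^+(p)(\Q)$, assuming Brumer's conjecture. Here we use the functional equation to produce relations with positive coefficients among Hecke correspondences of small degree.

Case (2) of Theorem \ref{Tquad} also requires us to avoid the Eichler--Shimura conjecture. We work directly with a $2$-adic lattice, its $2$-divisible group at $2$, and Kummer classes modulo fourth powers. Freitas and Kraus \cite{FK} use these tools for Fermat's equation with $d\equiv5$ mod $8$.

We do not prove Conjecture \ref{C1} in full; \S\ref{Slast} describes what is left. According to \cite[\S1.4]{Tu}, Alp\"oge has recently announced proofs of Vojta's conjecture, which would imply Conjecture \ref{C1}, and of Serre's uniformity conjecture. The proofs were not included in the announcement, and nothing here depends on it.

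\section{Frey curves}

We begin with some $2$-adic facts. Let $v$ be the valuation of $\Qbar_2$ with $v(2)=1$. Given $E:y^2=(x-e_1)(x-e_2)(x-e_3)$ over $\Qbar_2$, order the roots so that $v(e_2-e_3)\ge v(e_1-e_2)=v(e_1-e_3)$, and put
\[
\beta=\beta(E)=v(e_2-e_3)-v(e_1-e_2).
\]
If $\beta>0$, we call $(e_1,0)$ the \emph{isolated point}; in that case $v(j(E))=8-2\beta$. The reduction is then potentially supersingular, ordinary or multiplicative according as $\beta<4$, $\beta=4$ or $\beta>4$.

\begin{lemma}\label{L1}
Suppose that $0<\beta<4$.
\begin{enumerate}
\item An isogeny of odd degree preserves $\beta$ and the isolated point.
\item The quotient of $E$ by a non-isolated point of order $2$ has invariant $2+\beta/2$, and its isolated point generates the kernel of the dual isogeny.
\item Let $E$ and its $2$-torsion points be defined over a finite extension $F$ of $\Q_2$, and let $I$ be the image of inertia in $\PGL(E[3])$. Then $24$ divides $|I|\ord_F j(E)$.
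\end{enumerate}
\end{lemma}

\begin{proof}
On a model with good reduction, the points of order $2$ lie in the formal group. Let $z_i$ be their parameters and $x_i$ their abscissae. The series $[2](z)$ has Weierstrass degree $4$, so $\sum v(z_i)=1$. In the formal group, $x(P)-x(Q)$ is a unit times $z(P+Q)z(P-Q)z(P)^{-2}z(Q)^{-2}$. Hence $v(x_2-x_3)=4v(z_1)-2$, and likewise for the other pairs. It follows that $v(z_1)>v(z_2)=v(z_3)$, that $\beta=4-12v(z_2)$, and that $v(j)=24v(z_2)$.

An isogeny of odd degree is an isomorphism on formal groups, which gives (1). Over an extension of $F^{\rm nr}$ of degree $|I|$, a quadratic twist of $E$ has good reduction. The parameter $z_2$ lies in this extension, which gives (3).

For (2), write $E$ as $y^2=x(x-1)(x-s^2)$ with $v(s)=\beta/2$ and kernel generated by $(0,0)$. The quotient is $y^2=x(x+(1+s)^2)(x+(1-s)^2)$, and $(0,0)$ generates the dual kernel.
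\end{proof}

We write $\WD(E)$ for the Weil--Deligne representation of an elliptic curve over a local field. When the reduction is potentially good, it is a semisimple representation of the Weil group.

\begin{lemma}\label{L2}
In the situation of Lemma \ref{L1}(3), suppose that $\WD(E)$ is reducible. Then the image $G$ of $\Gal(\overline F/F)$ in $\PGL(E[3])\cong S_4$ is cyclic, and $F/\Q_2$ is ramified. If $F/\Q_2$ is quadratic, then $\beta=1$.
\end{lemma}

\begin{proof}
The image in $\GL_2(\F_3)$ is abelian, so it lies in $\F_3[g]^*$ for some matrix $g$. Thus $G$ is cyclic. As $I\subset A_4$, we have $|I|\le3$. Since $0<\ord_Fj<8\ord_F2$, Lemma \ref{L1}(3) forces $\ord_F2>1$. If $F$ is ramified quadratic, then $\sqrt{-3}\notin F$, so $G\not\subset A_4$. Hence $|I|\le2$ and $\ord_Fj=12$.
\end{proof}

Now take a solution of $(\star)$ with $p>[K:\Q]$. After scaling, $a,b,c$ are integers generating an odd prime $\gm$ from a fixed set of representatives of the ideal classes. The Frey curve is
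\[
E:\ y^2=x(x-a^p)(x+c^p),\qquad V=(0,0).
\]
Away from $2\gm$ it is semistable, with minimal discriminant of valuation divisible by $p$. At every odd prime, $\ord j(E)$ is non-negative or divisible by $p$.

Let $\gP\mid2$ have ramification index $e$. Since $p\nmid\ord_\gP(2^\alpha b^p)$, we have $\ord_\gP a^p=\ord_\gP c^p<\ord_\gP(2^\alpha b^p)$. So at every place above $2$,
\begin{equation}\label{Ebeta}
\beta>0,\qquad e\beta\equiv e\alpha \bmod p,\qquad\text{$V$ is the isolated point.}
\end{equation}

If $c=a$, then $2^{\alpha-1}$ is a $p$th power in $K$ and the solution is trivial. For a non-trivial solution, $c/a$ is therefore not a root of unity. As $-(c/a)^p$ is a Legendre parameter of $E$, the theorems of Northcott and Kronecker give, for large $p$,
\begin{equation}\label{Elower}
h(j(E))\gg_K p .
\end{equation}

For the rest of this section, suppose given a sequence of non-trivial solutions with $p\to\infty$.

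\begin{proposition}\label{P1}
After passing to a subsequence, there is a Hilbert newform $f$ over $K$, of parallel weight two, with trivial character and rational eigenvalues, such that:
\begin{enumerate}
\item $E[p]$ is the mod $p$ representation of $f$;
\item at each fixed prime of $K$, the Weil--Deligne representation of $f$ is $\WD(E)$ once $p$ is large;
\item the $2$-adic representation of $f$ has a stable $\Z_2$-lattice $\Lambda$ with trivial Galois action on $\Lambda/2\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use \cite[Theorems 5--7]{FS}. Only finitely many $j$-invariants in $K$ belong to non-modular curves, so $E$ is modular for large $p$ by \eqref{Elower}. For large $p$, the module $E[p]$ is irreducible, even over the Galois closure of $K$, because $E$ is semistable above $p$. Level lowering removes the multiplicative primes at which $p$ divides the valuation of the minimal discriminant. Thus $E[p]$ arises from a newform of bounded level, which we may take to be a fixed form $f$.

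At a fixed prime $\gl$ there are finitely many possibilities for $\WD(E)$. Suppose that one of them occurs for infinitely many $p$. By local-global compatibility \cite{Ta}, its traces are congruent to those of $f$ modulo infinitely many primes, and so are equal to them. Both local parameters are generic, hence determined by their traces. This proves (2) and the rationality of $f$.

By (2) and Chebotarev's theorem, $\det(1-g)\equiv0$ mod $4$ for all $g$ in the $2$-adic image of $f$. (This representation is odd and has rational traces, so it is defined over $\Q_2$.) Katz's theorem \cite[Theorem 1]{Ka} then gives stable lattices $\Lambda_1\subset\Lambda_0$ of index $4$ with trivial action on the quotient. If the quotient is not cyclic, take $\Lambda=\Lambda_0$. Otherwise take the intermediate lattice, whose reduction has two stable lines.
\end{proof}

\begin{proposition}\label{P2}
Suppose that $K$ satisfies \textup{(U)}, and that $K$ is Galois over $\Q$ or has a prime above $2$ of odd ramification index. Suppose that $f$ comes from an elliptic curve over $K$. Then for large $p$ the pair $(E,V)$ satisfies the hypotheses of Theorem \ref{Theight}.
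\end{proposition}

\begin{proof}
Let $E'$ be the curve attached to $f$ whose Tate module is $\Lambda$. Its $2$-torsion is rational and $E'[p]\cong E[p]$. At a fixed odd prime, inertia acts on $E[p]$ through a group of order prime to $p$ for all large $p$, so $j(E')$ is integral there. Condition (U), applied to a Legendre parameter of $E'$, gives $j(E')=1728$. Hence the mod $p$ image of $E$ normalizes the Cartan subgroup $\F_p[i]^*$. By Proposition \ref{P1}(2), $E$ is potentially supersingular above $2$, so $0<\beta<4$ at each of these places. By \eqref{Elower}, $E$ has no complex multiplication for large $p$.

Let $\phi:E\to E^\sigma$ be a cyclic isogeny. Embed $\Qbar$ in $\Qbar_2$ so that $\beta(E)$ is as large as possible. If $\deg\phi$ is odd, then $\phi(V)=V^\sigma$ by \eqref{Ebeta} and Lemma \ref{L1}(1). If $\deg\phi$ is even and $\phi(V)\ne0$, then Lemma \ref{L1}(2) applies to each successive $2$-isogeny in $\phi$. This gives $\beta(E^\sigma)>\beta(E)$, contrary to the choice of embedding.

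It remains to exclude $\phi(V)=0$. Let $\widetilde K$ be the Galois closure of $K$. The absolute Galois group of $\widetilde K$ fixes $\phi$ up to sign. The curve $E_1=E/\langle V\rangle$ either has an isogeny of odd degree to $E^\sigma$, or has two distinct subgroups of order $2$ defined over $\widetilde K$. In both cases its $2$-division field $K_1=K(\sqrt{-ac})$ lies in $\widetilde K$.

We claim that $\sqrt2\notin K_1$. If $K$ is Galois, then $K_1=K$, and $t=\sqrt2$ would violate (U). Otherwise, $2$ and $-2ac$ both have odd valuation at some prime above $2$, so neither is a square in $K$.

Since $K_1$ is real, it follows that $K_1\cap\Q(\mu_8)=\Q$. So $K_1$ has a prime of good reduction for $E'$ whose norm is a prime $\ell\equiv3$ mod $8$. There are finitely many possible fields $K_1$, so this prime can be taken from a fixed finite list. For large $p$, the reduction of $E$ there has trace $0$, as that of $E'$ does. But over $K_1$ the curve $E$ is a quadratic twist of $y^2=x(x+1)(x+s^2)$ with $s^2=-(c/a)^p$. The latter curve has good reduction at our prime and contains $\Z/2\Z\times\Z/4\Z$. Thus $8\mid\ell+1$, a contradiction.
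\end{proof}

\section{Heights on Cartan modular curves}

In this section we prove Theorem \ref{Theight}. Let $p\ge7$, put $M=2p$, and let $A=A_2\times A_p$, where $A_2=\F_2\times\F_2$ and $A_p$ is $\F_p\times\F_p$ or $\F_{p^2}$. Let $X$ be the complete modular curve over $\Q$ classifying pairs $(E,\iota)$, where $\iota:A\to\End E[M]$ is an embedding of rings. It is geometrically connected. Let $J$ be its Jacobian. The conjugations of $A_2$ and $A_p$ induce involutions $w_2$ and $w_p$ of $X$; put $w=w_2w_p$.

An embedding of $A_2$ amounts to an ordered pair of distinct points of order $2$. We thus have a map $\lambda:X\to X(2)=\mathbf P^1$ of degree $\delta=p(p\pm1)$, unramified outside $0,1,\infty$. For a point $R$ put $h(R)=h(\lambda(R))$. We also write $R$ for the class of $R-\delta^{-1}\lambda^*(\infty)$ in $J(\Qbar)\otimes\R$. By the Manin--Drinfeld theorem, this convention is compatible with Hecke correspondences. Let $\pr{\ }{\ }$ be the N\'eron--Tate pairing, normalized as the negative of the sum of the local intersection symbols.

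\begin{proposition}\label{P3}
There is an absolute constant $C_1$ such that, for distinct non-cuspidal $R,R'\in X(\Qbar)$,
\begin{align}
\pr R{R'}&\le\bigl(h(R)+h(R')+C_1\log p\bigr)/\delta,\label{Eobtuse}\\
\pr RR&\ge(1-3/p)\,h(R)-C_1\log p.\label{Enorm}
\end{align}
\end{proposition}

\begin{proof}
For each place $v$ of $\Q$ we choose a probability measure $\mu_v$ on the analytic line over $\C_v$ (in Berkovich's sense if $v$ is finite). Let $g^0_v$ and $g_v$ be the Green's functions of $\mathbf P^1$ and $X$ for the measures $\mu_v$ and $\lambda^*\mu_v/\delta$, normalized to have mean zero; see \cite{Zh} for the finite places. They have the singularity $-\log|x-y|_v$ on the diagonal.

\emph{Finite places.} Let $\mu_v$ be the unit mass at a point $\xi_v$ with only one preimage in $X$. Then $g_v\ge0$ by the maximum principle. We take $\xi_v$ to be the generic point of a closed disc, as follows.

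For $v\ne2,p$, take the unit disc; here $X$ has good reduction.

For $v=2$, take $|\lambda|\le|16|$. This point lies over the Gauss point of the $j$-line, and the residue extension is purely inseparable because $j\equiv(16/\lambda)^2$. The level $p$ cover of the $j$-line has a single point over the Gauss point, with separable residue extension of degree $\delta$. Hence $\xi_2$ has one preimage.

For $v=p$, take the disc of radius $|p|^{p/(p+1)}$ about an unramified lift of a supersingular value of $\lambda$. At its generic point the $p$-series of the formal group, after rescaling, reduces to $z^{p^2}+uz^p+z$ over $\overline\F_p(u)$. This polynomial has Galois group $\SL_2(\F_p)$, so again there is one preimage. (It comes from a Drinfeld component \cite[\S2]{EP}.)

\emph{The infinite place.} Let $\mu_\infty$ be the Fubini--Study measure. Near each cusp of $X(2)$ take the disc $|q|<e^{-2\pi}$, where $q=e^{\pi i\tau}$ is the usual parameter. Its preimage is a disjoint union of discs $B$ with coordinate $q^{1/p}$. We claim that
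\begin{equation}\label{Egreen}
g_\infty\ge-O(\delta^{-1}\log p)\ \text{ on }X\times X,\qquad
g_\infty\ge g_B-O(\delta^{-1}\log p)\ \text{ on }B\times B,
\end{equation}
where $g_B$ is the Dirichlet Green's function of $B$.

Let $k_t$ be the heat kernel of the form $\frac1{2\pi}\int|\nabla\varphi|^2$ on $L^2(X,\lambda^*\mu_\infty)$. Then $g_\infty=\int_0^\infty(k_t-1/\delta)\,dt$. The Dirichlet integral is conformally invariant, and $\mu_\infty$ is bounded by a constant times the hyperbolic measure of $X(2)$. Selberg's bound $3/16$ for the spectral gap of congruence subgroups \cite{Se} therefore gives our form a spectral gap at least $c$, for an absolute $c>0$.

A point $x$ outside the discs $B$ has a neighbourhood isometric to a spherical ball of fixed radius. Since $k_t(x,\cdot)$ is positive of total mass $1$, the parabolic mean value inequality gives $k_1(x,x)=O(1)$. For two such points we get $|k_t(x,y)-1/\delta|\ll e^{-c(t-1)}$ when $t\ge1$. Use this bound for $t\ge1+c^{-1}\log\delta$, and use $k_t\ge0$ for smaller $t$. This proves the first inequality of \eqref{Egreen} outside the discs.

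On a disc $B$, the function $g_\infty(\cdot,y)$ becomes superharmonic on adding $\delta^{-1}\psi\circ\lambda$, where $\psi$ is a fixed bounded local potential of $\mu_\infty$. The same is true of $g_\infty(\cdot,y)-g_B(\cdot,y)$ if $y\in B$. The minimum principle, applied in each variable in turn, completes the proof of \eqref{Egreen}.

\emph{The global formula.} We have $g^0_v(s,t)=-\log|s-t|_v+\varphi_v(s)+\varphi_v(t)$. For a disc of centre $t_v$ and radius $r_v$, the function is $\varphi_v(t)=\log\max(|t-t_v|,r_v)-\frac12\log r_v$. Thus $\varphi_v(t)-\log^+|t|_v$ is zero for $v\ne2,p,\infty$, and is $O(\log p)$ at these three places. In sums over $v$ we shall average over the embeddings of a field of definition into $\C_v$. Then $h^*(t)=\sum_v\varphi_v(t)$ equals $h(t)+O(\log p)$.

Comparing Laplacians and means gives $\sum_{\lambda(x)=s}g_v(x,y)=g^0_v(s,\lambda(y))$. Apply N\'eron's formula to $R-\delta^{-1}\lambda^*(s)$ and $R'-\delta^{-1}\lambda^*(t)$, for general $s,t\in\Q$. By the product formula, we obtain
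\begin{equation}\label{Eneron}
\pr R{R'}=\frac{h^*(\lambda(R))+h^*(\lambda(R'))}{\delta}-\sum_vg_v(R,R').
\end{equation}
The lower bounds for the $g_v$ now give \eqref{Eobtuse}.

\emph{Proof of \eqref{Enorm}.} The points of the fibre of $\lambda$ through $R$ sum to zero. So \eqref{Eneron} gives
\[
\pr RR\ge\sum_v\sum_{R'}g_v(R,R')-2h(R)-O(\log p),
\]
where $R'$ runs over the other points of the fibre. Put
\[
m_v(s)=\log^+|s|_v+\log^+|1/s|_v+\log^+|1/(1-s)|_v ,
\]
so that $\sum_vm_v(s)=3h(s)$. It suffices to show that
\begin{equation}\label{Elocal}
\sum_{R'}g_v(R,R')\ge(1-1/p)\,m_v(\lambda(R))-c_v,
\end{equation}
with $c_2=\log16$, $c_\infty=O(\log p)$, and $c_v=0$ otherwise. This follows from the lower bounds for $g_v$ unless $\lambda(R)$ is near a cusp. The three cusps are treated alike, so consider the one where $\lambda=16q+\cdots$.

For finite $v$, Tate's uniformization identifies $|\lambda|<|16|$ with $|q|<1$. The preimage of this disc is a disjoint union of open unit discs with coordinate $t=q^{1/p}$, and none of them contains the point over $\xi_v$. On such a disc, $g_v(x,y)\ge-\log|t(x)-t(y)|$ by the maximum principle. The $p-1$ points with coordinates $\zeta t(R)$, where $\zeta^p=1\ne\zeta$, therefore contribute at least $(1-1/p)\log|1/q|$. This gives \eqref{Elocal}.

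For $v=\infty$, rescale $t$ so that $B$ is the unit disc. Then
\[
\sum_{\zeta\ne1}g_B(t,\zeta t)=(p-1)\log\frac1{|t|}-\log p+\log\frac{1-|t|^{2p}}{1-|t|^2}.
\]
The last term is non-negative, and \eqref{Elocal} follows from \eqref{Egreen}.
\end{proof}

Call an isogeny between two points of $X$ \emph{linear} if it is $A$-linear on $M$-torsion. For every $n\ge1$, define a correspondence on $X$ by
\[
T_n(E,\iota)=\sum(E/H,\iota').
\]
The sum runs over the subgroups $H$ of order $n$ and the structures $\iota'$ for which $E\to E/H$ is linear. The dual of a linear isogeny is linear, since the adjoint of $\iota(a)$ under the Weil pairing is $\iota(\bar a)$. So $T_n$ is symmetric. It also commutes with $w$.

We shall need the bound
\begin{equation}\label{Edeg}
\deg T_n\le25\sum_{m\mid n}m .
\end{equation}
Since the degree is multiplicative, only $n=\ell^k$ with $\ell\mid M$ needs comment. Non-cyclic kernels contribute at most $2\ell^{k-2}\cdot\ell(\ell+1)\le3\ell^k$. A cyclic kernel must contain an $A$-stable line, and it determines one eigenline of $\iota'$. So cyclic kernels contribute at most $2\ell^{k-1}\cdot\ell$.

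In the finite-dimensional algebra $\End(J)\otimes\R$, put
\[
\TT(y)=\sum_{n\ge1}e^{-2\pi ny/M}T_n,\qquad
\Theta=(1-w)\sum_{n\ge1}\frac{e^{-2\pi n/M}}{n}\,T_n .
\]

\begin{proposition}\label{P4}
For all $y>0$ we have $\TT(y)+y^{-2}w\TT(1/y)=0$. The operator $\Theta$ annihilates $J(\Q)\otimes\R$.
\end{proposition}

\begin{proof}
View $A$ inside $\mathrm M_2(\Z/M\Z)$, and let $\OO$ be its inverse image in $\mathrm M_2(\widehat\Z)$. The differentials on $X$ form a sum of spaces $\pi^{\OO^*}$, where $\pi$ is the finite part of the automorphic representation of a weight two newform $F$ with trivial character. On such a space, $Z(s)=\sum T_nn^{-s}$ is the Godement--Jacquet integral
\[
\int\Phi(g)\,|\det g|^s\,\pi(g)\,dg,\qquad\Phi=\mathbf 1_\OO,\quad\operatorname{vol}\OO^*=1.
\]

We use two facts from \cite[Theorems 3.3 and 13.8]{GJ}. First, the entries of $Z(s)$ are multiples of $L(F,s)$ by Laurent polynomials in $2^{-s}$ and $p^{-s}$. Second,
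\[
(2\pi)^{-s}\Gamma(s)Z(s)=-(2\pi)^{s-2}\Gamma(2-s)\widehat Z(2-s).
\]
Here the sign is the archimedean root number in weight two, and $\widehat Z$ is the same integral formed with the Fourier transform of $\Phi$ for the pairing $\operatorname{tr}(x\bar y)$.

The orthogonal complement of $A$ modulo $M$ is $A\omega$, where $\omega\in\GL_2(\widehat\Z)$ induces conjugation on $A$. So the dual lattice of $\OO$ is $M^{-1}\OO\omega$. The additive volume of $\OO$ is $M^{-2}$. Hence $\widehat Z(s)=M^{2s-2}wZ(s)$. The function
\[
\Xi(s)=(M/2\pi)^s\Gamma(s)Z(s)=\int_0^\infty\TT(y)y^{s-1}dy
\]
is thus entire, decays rapidly in vertical strips, and satisfies $\Xi(s)=-w\,\Xi(2-s)$. Mellin inversion gives the first assertion. Splitting the integral at $y=1$ then gives $\Theta=Z(1)$.

Up to isogeny, $J$ is a product of powers of the abelian varieties $A_F$. If $L(F,1)=0$, the same holds for the conjugates of $F$, and $\Theta$ vanishes on the corresponding factor. If $L(F,1)\ne0$, then $A_F(\Q)$ is finite \cite{KL,Kato}.
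\end{proof}

For non-cuspidal points $Q,R$ without complex multiplication, the linear homomorphisms $Q\to R$ form a group of rank at most one. Let $\nu(Q,R)$ be the least degree of a linear isogeny, or $\infty$ if there is none. The function $\nu$ is symmetric, it is at least $2$ when $Q\ne R$, and
\begin{equation}\label{Etri}
\nu(Q,R)\le\nu(Q,P)\,\nu(P,R).
\end{equation}
The coefficient of $R$ in $T_nQ$ is $1$ if $n=\nu(Q,R)m^2$ for some integer $m$, and is $0$ otherwise. Comparison with the Faltings height gives $h(R)\ll h(Q)+\log2n$ for $R$ in $T_nQ$ or $wT_nQ$.

\begin{proof}[Proof of Theorem \ref{Theight}]
Implied constants now depend only on $N$, and $p$ is large. Let $P\in X(\Qbar)$ be given by $E$, a pair $(V,V')$ of points of order $2$, and the Cartan structure. Let $D$ be the set of Galois conjugates of $P$ and $w_pP$. It has at most $2N$ elements, and we regard it also as a rational divisor. Put
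\[
H=h(P)+\log p,\qquad\varepsilon=M^{-1/4}H .
\]

\emph{Step 1: three relations.} Let $Q$ be a point isogenous to a point of $D$, with $h(Q)\ll H$. Consider the formal sums of points
\begin{gather*}
u=\Theta D,\qquad z=M^{-1/2}(1+w)\TT(1)D,\\
z_Q=\sqrt8\,M^{-1/4}\bigl(\TT(M^{1/2})+M^{-1}w\TT(M^{-1/2})\bigr)Q .
\end{gather*}
By Proposition \ref{P4}, each has class zero. We identify each sum with its coefficient function; $z$ and $z_Q$ are non-negative. By \eqref{Edeg}, each of these functions $x$ satisfies
\[
\sum_R|x(R)|\,(h(R)+H)\ll M^{7/4}H .
\]

Let $S$ be a finite set of non-cuspidal points of height $O(H)$. Let $x$ be a bounded linear combination of our three functions that is non-negative outside $S$. Pair its class with $R\in S$, and apply \eqref{Eobtuse} to the points outside $S$. Since $\delta\gg M^2$, we find
\begin{equation}\label{Eprinciple}
\sum_{R'\in S}x(R')\pr R{R'}\ge-O(\varepsilon)\qquad(R\in S).
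\end{equation}
The rearrangement here is legitimate. Indeed, $\pr R{T_nQ}$ grows polynomially in $n$, and so does the sum of its positive terms, by \eqref{Eobtuse}. The series therefore converges absolutely.

We shall use the estimate
\[
\sqrt{Y/8\nu}-1\le\sum_{m\ge1}e^{-2\pi\nu m^2/Y}\le\sqrt{Y/8\nu}.
\]
With $k(Q,R)=\nu(Q,R)^{-1/2}$, it gives
\begin{equation}\label{Ez}
z(R)\le2N,\qquad z_Q(R)=k(Q,R)+O(M^{-1/4}).
\end{equation}

\emph{Step 2: the choice of $S$.} Put
\[
s_0(\nu)=\sum_{m\ge1}e^{-2\pi\nu m^2/M},\qquad
s_1(\nu)=\sum_{m\ge1}\frac{e^{-2\pi\nu m^2/M}}{\nu m^2}.
\]
Then $s_1(\nu)=\zeta(2)/\nu+O(M^{-1/2})$. Since $D$ is stable under $w_p$,
\[
u(P)=\zeta(2)\sum_{Q\in D}\Bigl(\frac1{\nu(P,Q)}-\frac1{\nu(P,w_2Q)}\Bigr)+O(M^{-1/2}).
\]
By hypothesis, a cyclic isogeny from $P$ to $Q\in D$ takes the first marked point of order $2$ to the first. As a map to $w_2Q$ it is therefore not $A_2$-linear, while its behaviour at $p$ is the same for $Q$ and $w_2Q$. So every term of the sum is non-negative. The term $Q=P$ equals $3/4$. Hence $u(P)\ge1$ for large $p$.

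Put $x=u-z/(4N)$ and $S=\{R:x(R)>0\}$. Then $x\ll1$, and $x(P)\ge1/2$ by \eqref{Ez}. We have $s_1(\nu)\ll s_0(\nu)/\sqrt{M\nu}$: for $\nu\le M$ use $s_0(\nu)\gg\sqrt{M/\nu}$, and for $\nu>M$ use $s_1(\nu)\le s_0(\nu)/\nu$. It follows that
\[
u(R)\le O(1)\,z(R)\max_{Q\in D}k(Q,R).
\]
So each $R\in S$ has $\nu(Q,R)\ll1$ for some $Q\in D$. Hence $|S|\ll1$ by \eqref{Edeg}, and the points of $S$ have height $O(H)$.

\emph{Step 3: bounding $\pr PP$.} For $R,Q\in S$ put $L(R,Q)=\sum_{R'\in S}z_Q(R')\pr R{R'}$. Applying \eqref{Eprinciple} to $z_Q$ and to $-x$ gives
\[
L(R,Q)\ge-O(\varepsilon),\qquad\sum_{R\in S}x(R)\pr R{R'}\le O(\varepsilon)\quad(R'\in S).
\]
Multiply the second inequality by $z_P(R')$ and sum over $R'\in S$. We get $\sum_{R\in S}x(R)L(R,P)\le O(\varepsilon)$. By the first inequality and $x(P)\ge1/2$, this implies $|L(P,P)|\ll\varepsilon$.

For $R\in S'=S\setminus\{P\}$ put $I(R)=\max(0,-\pr PR)$. Then $\pr PR=-I(R)+O(\varepsilon)$ by \eqref{Eobtuse}. Put
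\[
W=\pr PP+\sum_{R\in S'}I(R),\qquad\varepsilon'=\varepsilon+M^{-1/4}W .
\]
By \eqref{Ez}, for $Q\in S$ we have
\begin{equation}\label{EL}
L(P,Q)=k(Q,P)\pr PP-\sum_{R\in S'}k(Q,R)I(R)+O(\varepsilon').
\end{equation}
Consequently
\begin{multline*}
\sum_{R\in S'}\bigl(k(Q,R)-k(Q,P)k(P,R)\bigr)I(R)\\
=k(Q,P)L(P,P)-L(P,Q)+O(\varepsilon')\le O(\varepsilon').
\end{multline*}
All coefficients on the left are non-negative by \eqref{Etri}. For $Q\in S'$, the coefficient of $I(Q)$ is $1-1/\nu(P,Q)\ge1/2$. Hence $I(Q)\ll\varepsilon'$. Now \eqref{EL} with $Q=P$ gives $\pr PP\ll\varepsilon'$. Thus $W\ll\varepsilon+M^{-1/4}W$, so that $W\ll\varepsilon$ for large $p$. Finally \eqref{Enorm} gives
\[
(1-3/p)\,h(P)-C_1\log p\le O(M^{-1/4})\,(h(P)+\log p).
\]
For $p\ge p_0(N)$ this yields $h(P)\le(2C_1+1)\log p$. Since $h(j(E))=6h(P)+O(1)$ with an absolute constant, the theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{Todd} and \ref{Tquad}}\label{Sproofs}

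Suppose that one of the assertions about $(\star)$ fails for arbitrarily large $p$, and let $f$ be the form given by Proposition \ref{P1}. The field $K$ satisfies the hypotheses of Proposition \ref{P2}; note that a field of odd degree has a prime above $2$ of odd ramification index. If $f$ comes from an elliptic curve, Theorem \ref{Theight} gives $h(j(E))\le C\log p$, which contradicts \eqref{Elower}.

A rational newform of parallel weight two comes from an elliptic curve if $[K:\Q]$ is odd, or if the form is in the discrete series at some finite place (Hida and Blasius; see \cite[Theorem 8]{FS}). This proves the first part of Theorem \ref{Todd}. For the rest we may assume that $f$ is in the principal series at every finite place.

For large $p$ and $\gP\mid2$, the curve $E$ then has potentially good reduction at $\gP$, and $\WD(E)$ is reducible. Since $\alpha\ne4$, \eqref{Ebeta} gives $0<\beta<4$. By Lemma \ref{L2}, $\gP$ is ramified. This completes the proof of Theorem \ref{Todd}, and that of Theorem \ref{Tquad} for $d\equiv1$ mod $4$. For the other quadratic fields, the lemma gives $\beta=1$, so $\alpha=1$. This proves the first assertion of Theorem \ref{Tquad}.

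We are left with case (2). Put $F=K_\gP$, a ramified quadratic extension of $\Q_2$ other than $\Q_2(\sqrt{-1})$. Let $\Lambda$ be the lattice of Proposition \ref{P1}.

\begin{lemma}\label{L3}
There is an elliptic curve $E''$ over $F$ whose $2$-adic Tate module is $\Lambda$, as a module for $\Gal(\overline F/F)$, and such that $\WD(E'')\cong\WD(E)$.
\end{lemma}

\begin{proof}
Let $F'/F$ be a finite Galois extension over which $E$ has good reduction. The special fibre $\widetilde E$ carries a semilinear action of $\Gal(F'/F)$. By Skinner's theorem \cite{Sk}, $\Lambda\otimes\Q$ is potentially semistable at $\gP$ with Hodge--Tate weights $0,1$, and its Weil--Deligne representation is that of $f$ up to Frobenius semisimplification. Frobenius has integral trace and determinant $2$, so its eigenvalues are distinct and no semisimplification is needed. Thus $\Lambda\otimes\Q$ is crystalline over $F'$, with the same $(\varphi,\Gal(F'/F))$-module as the rational Tate module of $E$.

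A lattice in a crystalline representation with weights $0,1$ is the Tate module of a $2$-divisible group \cite[Corollary 2.2.6]{Ki}. Let $\mathcal G$ be the group over $\OO_{F'}$ attached to $\Lambda$. By Tate's full faithfulness theorem, it has a semilinear action of $\Gal(F'/F)$. By Dieudonn\'e theory, its special fibre is equivariantly isogenous to $\widetilde E[2^\infty]$. It is therefore the $2$-divisible group of an elliptic curve equivariantly isogenous to $\widetilde E$. The Serre--Tate theorem lifts this curve, with its Galois action, to a curve over $\OO_{F'}$ whose $2$-divisible group is $\mathcal G$. The generic fibre descends to the required $E''$.
\end{proof}

The curve $E''$ has rational $2$-torsion and is potentially supersingular. Since $F$ has residue field $\F_2$, its invariant $\beta$ is positive. Lemma \ref{L2} gives $\beta(E'')=1$. So $E''$ is a quadratic twist of
\[
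y^2=(x^2-1)(x-\eta),\qquad\eta\in F,\quad v(\eta)>0 .
\]
Choose a basis of $\Lambda$ for which the Legendre parameter of $E''$ is $t=(1+\eta)/2$. We next use the global origin of $\Lambda$ to show that $v(\eta)\ge3/2$.

The theta quotients $\lambda^{1/4}=\vartheta_2/\vartheta_3$ and $(1-\lambda)^{1/4}=\vartheta_4/\vartheta_3$ are modular of level $8$ and have rational Fourier coefficients. The modular function field of level $8$, with constant field $\Q(\mu_8)$, is Galois over $\Q(\lambda)$ with group
\[
\Gamma=\ker\bigl(\GL_2(\Z/8\Z)\to\GL_2(\Z/2\Z)\bigr)/\{\pm1\}.
\]
The two fourth roots thus define Kummer cocycles $\Gamma\to\mu_4$, where $\Gamma$ acts on $\mu_4$ through the determinant. The determinant of $\Lambda$ is cyclotomic, so pulling back along the action on $\Lambda/8\Lambda$ gives two classes $\kappa,\kappa'\in H^1(K,\mu_4)=K^*/K^{*4}$. By Lemma \ref{L3}, their images in $F^*/F^{*4}$ are $t$ and $1-t$.

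At any fixed odd prime, $E$ has potentially good reduction for large $p$, because $f$ is in the principal series there. Having rational $2$-torsion, it is then a quadratic twist of a curve with good reduction. So inertia at odd primes acts on $\Lambda$ through $\pm1$, and $\kappa,\kappa'$ have valuation divisible by $4$ at these primes. Their norms therefore lie in $\pm2^{\Z}\Q^{*4}$. By the hypothesis on norms, they lie in $4^{\Z}\Q^{*4}$. It follows that the units $\Nm_{F/\Q_2}(1\pm\eta)$ are both $1$ mod $16$. Adding them gives $8\mid\Nm\eta$, that is, $v(\eta)\ge3/2$.

The $3$-division polynomial of $y^2=(x^2-1)(x-\eta)$ is
\[
\psi(x)=\psi_0(x)-4\eta(x^3-3x+\eta),\qquad\psi_0(x)=3x^4-6x^2-1 .
\]
The roots $r$ of $\psi_0$ satisfy $r^2=1\pm2/\sqrt3$. They are units, and their pairwise differences all have valuation $1$. Also $v(r^2-3)=3/2$, so $v(\psi(r))\ge5$. Hence each $r$ satisfies $v(r-r')>1$ for some root $r'$ of $\psi$. This defines a Galois-equivariant bijection between the roots of $\psi_0$ and those of $\psi$. By Lemma \ref{L2}, the splitting field of $\psi_0$ is thus cyclic over $F$.

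This field contains $\sqrt3$ and $\sqrt{-3}$. These generate a biquadratic extension of $F$ unless $F=\Q_2(\sqrt3)$. In that case, the field contains the unramified extension $F(\sqrt{-3})$ and a square root of $3+2\sqrt3=1+2(1+\sqrt3)$. As $\ord_F\bigl(2(1+\sqrt3)\bigr)=3$ is odd and less than $\ord_F4$, this square root generates a ramified extension. In neither case is the splitting field cyclic. This contradiction proves case (2).

For the densities, recall that (U) holds for almost all $d$. If one of $-1,2,-2$ is a norm from $K$, it is a square modulo every odd prime dividing $d$; such $d$ have density zero. The class $7$ mod $8$ contains one-sixth of the squarefree integers. Theorem \ref{Tquad} follows. \qed

\section{Proof of Theorem \ref{Tfields}}

Let $K$ be totally real of odd degree $n$, with $2$ inert and $3$ completely split. We start with congruences of the kind used in \cite{FKS,Tr}. Up to the six symmetries of the unit equation, an element $t$ as in (U) comes from units $u,u'$ of $\OO_K$ with $u+u'=2^r$ and $r\ge0$. We must show that $u=u'=1$.

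Reduction at the primes above $3$ gives $u\equiv u'\equiv(-1)^{r+1}$ mod $3$. So $\Nm u=\Nm u'=(-1)^{r+1}$. If $r\ge2$, then $u\equiv-u'$ mod $4$ and the norms are opposite, which is absurd. Hence $r=0$ or $r=1$.

Suppose that $K$ is a non-Galois cubic field. If $r=0$, the characteristic polynomial of $u$ has the form $X^3-kX^2+(k-3)X+1$. Its discriminant is the square $(k^2-3k+9)^2$, which is impossible. If $r=1$, the characteristic polynomial of $u-1$ has the form $X^3+k(X^2-1)$ with $27\mid k$. Its discriminant $k^2(4k^2-27)$ must be a square in $\Q_3$, so $k=0$ and $u=1$. This proves the first assertion.

In general, (U) holds provided that \emph{every unit congruent to $1$ mod $3$ is totally positive}. Indeed, $r=0$ would then make $u$ and $u'$ totally negative. For $r=1$ we get $0<uu'\le1$ at every real place, so $uu'=1$ and $u=u'=1$. We now construct infinitely many fields with this property.

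Put $a_i=8\cdot3^i$ for $1\le i\le n$. Let $\Delta$ be the product of the primes $\ell\ge5$ dividing some $a_i-a_j$ with $i\ne j$. Choose successively primes $q_i\equiv1$ mod $3$ such that
\[
\kappa_i:=(-1)^{i-1}q_i\equiv1\bmod 8\Delta q_1\cdots q_{i-1}.
\]
By quadratic reciprocity, the primes dividing $2\Delta$ are squares mod $q_i$, and $\bigl(\frac{-1}{q_i}\bigr)=\bigl(\frac3{q_i}\bigr)=(-1)^{i-1}$. For $j\ne i$, it follows that each of the symbols $\bigl(\frac{a_j-a_i}{q_i}\bigr)$ and $\bigl(\frac{\kappa_j}{q_i}\bigr)$ equals $-1$ exactly when $i,j$ are both even and $j<i$. So these two symbols agree.

For each prime $\ell$ dividing $2\Delta q_1\cdots q_n$, define a monic polynomial $G_\ell\in\Z_\ell[X]$ of degree $n$:
\begin{itemize}
\item $G_2$ is the minimal polynomial of $-1-8\omega$, where $\omega$ is an integral generator of the unramified extension of $\Q_2$ of degree $n$;
\item $G_\ell=1+\prod_j(X-a_j)$ for $\ell\mid\Delta$;
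\item $G_{q_i}=(X-a_i)^n+\kappa_i$.
\end{itemize}
In every case $G_\ell(a_j)\in\kappa_j\Z_\ell^{*2}$ for all $j$. Choose non-zero integers $c_j$, divisible by a high power of $3$, with $\kappa_jc_j^2$ very close to $G_\ell(a_j)$ at each of these primes $\ell$. After multiplying the $c_j$ by a common integer close to $1$ at these primes, we may assume that they all have the same prime divisors.

Let $G$ be the monic polynomial of degree $n$ with $G(a_j)=\kappa_jc_j^2$ for all $j$. By Lagrange interpolation, $G$ has integer coefficients, is close to each $G_\ell$, and is $3$-adically close to $\prod(X-a_j)$. Let $K=\Q(\theta)$ with $G(\theta)=0$. Then $K$ has degree $n$, the $q_i$ are totally ramified, $2$ is inert, and $3$ splits completely. The signs of the $\kappa_j$ show that the roots of $G$ are real, with
\[
\theta_1<a_1<\theta_2<a_2<\dots<\theta_n<a_n .
\]
Since $q_1$ may be arbitrarily large, we obtain infinitely many fields.

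Let $\epsilon\equiv1$ mod $3$ be a unit, so that $\Nm\epsilon=1$. We claim that the Hilbert symbol $(\epsilon,a_i-\theta)$ is trivial at every finite place. At $2$, the element $a_i-\theta\equiv1$ mod $8$ is a square. Above $3$, the unit $\epsilon$ is a square. It is also a square above $q_j$, since $\epsilon^n\equiv\Nm\epsilon=1$ there and $n$ is odd. Above any other prime $\ell$, the valuation of $a_i-\theta$ is even. This is clear if $\ell\nmid c_i$. If $\ell\mid c_i$, then $G\equiv\prod(X-a_j)$ is separable mod $\ell$, so just one prime above $\ell$ divides $a_i-\theta$, with exponent $2\ord_\ell c_i$.

Hilbert reciprocity now gives $\prod_{j>i}\epsilon_j>0$ for $1\le i<n$, where $\epsilon_j$ is the conjugate of $\epsilon$ belonging to $\theta_j$. Together with $\Nm\epsilon=1$, this shows that $\epsilon$ is totally positive. \qed

\section{The Eichler--Shimura conjecture}\label{Slast}

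For a set of real quadratic fields of density one, two cases of Conjecture \ref{C1} remain: $\alpha=4$, and $\alpha=1$ with $d\equiv7$ mod $8$. In the latter case the trivial solution itself gives a form in the principal series at every finite place, so the argument of \S\ref{Sproofs} cannot apply. Both cases follow from a standard conjecture \cite[Conjecture 1]{FS}.

\begin{conjecture}\label{C2}
Every Hilbert newform over $K$ of parallel weight two, with trivial character and rational eigenvalues, comes from an elliptic curve over $K$.
\end{conjecture}

\begin{proposition}
Assume Conjecture \ref{C2}. Then Conjecture \ref{C1} holds for every totally real Galois field satisfying \textup{(U)}, and in particular for a set of real quadratic fields of density one.
\end{proposition}

\begin{proof}
Given non-trivial solutions with $p\to\infty$, the form of Proposition \ref{P1} comes from an elliptic curve. Proposition \ref{P2} and Theorem \ref{Theight} then contradict \eqref{Elower}.
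\end{proof}

When (U) fails, the Frey curve may be congruent to a curve without complex multiplication. It then need not define a point of bounded degree on a Cartan curve, and our method gives no information.

\end{document}
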